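# Integrable detectors, the spectrum of space translations, and the existence of particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dybalski showed that the singular-continuous Arveson spectrum of space translations in local quantum field theory is contained in $\{0\}$, and asked whether it is always empty. He also proved the existence of particles in theories with a stress-energy tensor, under a regularity condition $L^{(1)}$ that had been verified for the massive free field. We show that the spectrum is always empty in $s\ge3$ space dimensions, and can equal $\{0\}$ for $s=1,2$. For $s\ge3$ we prove that every Araki–Haag detector is integrable over space on states of bounded energy, and that $L^{(1)}$ is equivalent to a mass gap. Hence a mass gap and a stress-energy tensor suffice for the existence of particles.

## 1. Setting and results

We use the framework of [D, §5], in spacetime dimension $d=s+1$. A local net $\mathcal O\mapsto\mathfrak A(\mathcal O)\subset B(\mathcal H)$ of unital $C^*$-algebras generates an irreducible algebra $\mathfrak A$. The translations $U(x)=e^{iPx}$, $P=(H,\mathbf P)$, have spectrum in $\overline V_+$ and fix a unit vector $\Omega$, which defines the state $\omega_0$. The automorphisms $\alpha_x=\operatorname{Ad}U(x)$ act geometrically and have norm-continuous orbits on $\mathfrak A$. Put $\beta_{\mathbf x}=\alpha_{(0,\mathbf x)}$.

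Let $P_E=1_{[0,E]}(H)$, and let $S_E$ be the set of normal states supported in $P_E\mathcal H$. Define
$$\|X\|_{E,1}=\sup_{\omega\in S_E}\int|\omega(\beta_{\mathbf x}X)|\,d\mathbf x .$$
Write $|x|=|x^0|+|\mathbf x|$, also for momenta, and let $\mathfrak A(r)$ be the algebra of the double cone $\{|x|<r\}$. An operator $X\in\mathfrak A$ is *almost local* if $\Delta_r(X):=\operatorname{dist}(X,\mathfrak A(r))$ decays faster than every power of $r$. Its *transfer* is its Arveson spectrum under $\alpha$. Let $\mathcal L_0$ consist of the almost local operators whose transfer is compact and disjoint from $\overline V_+$.

In [D], $\mathfrak A_{\rm ac}$ is the norm closure of the set of $A\in\ker\omega_0$ for which $\mathbf x\mapsto\nu(\beta_{\mathbf x}A)$ has integrable Fourier transform for all $\nu\in\operatorname{span}\bigcup_ES_E$. The set $\mathrm{Sp}_{\rm sc}\beta$ is the Arveson spectrum of $\beta$ on $\ker\omega_0/\mathfrak A_{\rm ac}$. It is empty exactly when this quotient vanishes. The set $\mathrm{Sp}_{\rm sc}\beta^*$ is defined likewise, using normal functionals with $\nu(1)=0$ tested on local operators.

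Put $\Theta=(1+H)^{-1}$ and $A(g)=\int g(t)\alpha_{(t,0)}A\,dt$ for $g\in\mathcal S(\mathbb R)$. The two additional conditions of [D, §6] are as follows.

**Condition $L^{(1)}$.** There is $\mu>0$ such that
$$\|A(g)\|_{E,1}\le C_{l,E,r}\|\Theta^lA\Theta^l\|\,\|g\|_1$$
for all $l,E\ge0$, $r>0$, $A\in\mathfrak A(r)\cap\ker\omega_0$, and $g$ with $\operatorname{supp}\hat g\subset(-\mu,\mu)$.

**Condition T.** There are a quadratic form $T$, numbers $r,l$, and $A_k\in\mathfrak A(r)\cap\ker\omega_0$ with $\|\Theta^l(A_k-T)\Theta^l\|\to0$, such that
$$\int\omega(\beta_{\mathbf x}T(g))\,d\mathbf x=\omega(H)$$
for all states of bounded energy, whenever $\int g=1$ and $\hat g$ is supported sufficiently near $0$.

In [D], $T$ is the pointlike energy density, and the $A_k$ come from Bostelmann's approximation theorem. We use only the properties just stated.

### Previous results

* Buchholz [B1] proved that $\|B^*B\|_{E,1}<\infty$ for $B\in\mathcal L_0$. He also proved that, for local $A$ and $\omega\in S_E$, the Fourier transform of $\omega(\beta_{\mathbf x}A)$ is square-integrable with weight $|\mathbf p|^{s+1+\varepsilon}$. Herdegen [H] sharpened the energy dependence and allowed nonlocal operators, for $s=3$. His $L^2$ bound has the same infrared exponent.
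* Dybalski [D, Theorem 5.4] proved that $\mathrm{Sp}_{\rm sc}\beta$ and $\mathrm{Sp}_{\rm sc}\beta^*$ are contained in $\{0\}$. He obtained emptiness under $L^{(1)}$, or under the asymptotic abelianness condition of [BW].
* Following an idea of Buchholz [B2], Dybalski [D, Theorem 6.3] proved that $L^{(1)}$ and T imply the existence of particles. That is, for $\omega\in S_E$ with $\omega(H)>0$, every limit point as $t\to\infty$ of
$$\sigma^{(t)}_\omega(X)=\int\omega(\alpha_{(t,\mathbf x)}X)\,d\mathbf x$$
is a nonzero functional on the integrable operators. He verified $L^{(1)}$ for the massive free field.
* General detectors, meaning self-adjoint almost local $X$ with $X\Omega=0$, were treated by Araki and Haag [AH] on scattering states. Later work on more general states [P, DG, K] uses the smaller class built from $\mathcal L_0$.

### New results

**Theorem 1.**

(a) For $s\ge1$, $E>0$, $A\in\mathfrak A(r)$ and $\omega\in S_E$,
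$$\int|\nabla_{\mathbf x}\,\omega(\beta_{\mathbf x}A)|^2d\mathbf x\le c_s\,(r+E^{-1})^sE\,\omega(H)\,\|A\|^2 .$$

(b) $\mathrm{Sp}_{\rm sc}\beta^*=\emptyset$ for every $s\ge1$.

(c) $\mathrm{Sp}_{\rm sc}\beta=\emptyset$ for every $s\ge3$.

(d) For $s=1$ and $s=2$ there are theories with $\mathrm{Sp}_{\rm sc}\beta=\{0\}$.

Part (a) lowers the exponent $s+1+\varepsilon$ to $2$. Parts (b)–(d) answer Dybalski's question in every dimension.

**Theorem 2.** Let $s\ge3$ and let $X$ be almost local. Then $\|X\|_{E,1}<\infty$ for all $E$ if and only if $X\Omega=X^*\Omega=0$. In that case, for all $E,\varepsilon>0$ there are finitely many $B_i\in\mathcal L_0$ such that
$$\int|\omega(\beta_{\mathbf x}X)|\,d\mathbf x\le\varepsilon+\sum_i\int\omega\big(\beta_{\mathbf x}(B_i^*B_i)\big)\,d\mathbf x\qquad(\omega\in S_E).$$

**Theorem 3.** Let $s\ge3$.

(a) Condition $L^{(1)}$ holds if and only if there is a mass gap, that is, $H\ge m>0$ on $\Omega^\perp$.

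(b) Assume a mass gap and Condition T. For every $E$ there are finitely many $B_i\in\mathcal L_0$ such that
$$\omega(H)\le\sum_i\sigma^{(t)}_\omega(B_i^*B_i)\qquad\text{for all }\omega\in S_E,\ t\in\mathbb R .$$

Thus every asymptotic functional of a state with $\omega(H)>0$ is nonzero already on the algebra generated by the operators $B^*B$, $B\in\mathcal L_0$. These operators underlie the theory of particle weights [B2, P]. No isolated mass shell or phase space condition is assumed.

Theorem 2 needs no mass gap. We do not prove the existence of particles without a gap, or the convergence of $\sigma^{(t)}_\omega$.

## 2. Conventions

For a function $g$ on spacetime put $X(g)=\int g(x)\alpha_xX\,dx$, and for a function $g$ on space put $X[g]=\int g(\mathbf x)\beta_{\mathbf x}X\,d\mathbf x$. The dilate of $g$ by $R$, normalized to preserve $\|g\|_1$, is $g_R$. With $\hat g(p)=\int g(x)e^{ipx}dx$, the transfer of $X(g)$ lies in $\operatorname{supp}\hat g$. Transfers add under products, and an operator shifts spectral subspaces of $P$ by its transfer. In particular, for $E>0$ and $\gamma\in\mathcal S(\mathbb R^d)$,
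$$P_EXP_E=P_EX(\gamma)P_E\quad\text{if }\hat\gamma=1\text{ on }\{|p|\le4E\}.\tag{1}$$

We write $|X|^2=X^*X$, $\langle X\rangle_\Psi=\langle\Psi,X\Psi\rangle$, and $X\preceq Y$ for $P_EXP_E\le P_EYP_E$. Constants $c$ depend only on $s$.

As $|\mathbf x|\to\infty$, every weak limit point of $\beta_{\mathbf x}A$ commutes with $\mathfrak A$, so is a scalar. Evaluating on $\Omega$ gives
$$\beta_{\mathbf x}A\to\omega_0(A)1\quad\text{weakly}.\tag{2}$$

Let $\mathbb B\subset\mathbb R^d$ be the open Euclidean ball of radius $1/2$. Fix a smooth $\phi\ge0$ with integral $1$ and $\{\phi>0\}=\mathbb B$. By compactness there is $c_0\ge1$ with
$$\phi\le c_0\,\phi*\phi,\qquad\phi\le c_0k^d\phi_k\ \ (k\ge2),\qquad\phi(\cdot-x)\le c_0\phi_3\ \ (x\in\mathbb B).\tag{3}$$

Finally, let $\mathcal N=\{2e_0\pm e_j:1\le j\le s\}$. For $n\in\mathcal N$ we have $0\le nP\le3H$ and $|np|\le2|p|$. The derivative of $\alpha$ in direction $n$ is $\partial_n=i[nP,\cdot\,]$.

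## 3. Proof of Theorem 1

We test positivity of the energy with a unitary twist, as in the variational argument of Lieb, Schultz and Mattis [LSM].

**Lemma 4.** Let $A=A^*\in\mathfrak A(r)$ have a norm-$C^1$ orbit, and put $\kappa=r^s\|A\|\max_{0\le j\le s}\|\partial_jA\|$. For $n\in\mathcal N$, real $F\in C_c(\mathbb R^s)$ and $V=e^{iA[F]}$,
$$\big\|-iV^*\partial_nV-(\partial_nA)[F]\big\|\le c\kappa\|F\|_2^2.\tag{4}$$
Moreover, for every state $\omega$ of bounded energy,
$$\int|\nabla\omega(\beta_{\mathbf x}A)|^2d\mathbf x\le c\kappa\,\omega(H).\tag{5}$$

*Proof.* With $X=A[F]$, Duhamel's formula gives
$$-iV^*\partial_nV=\int_0^1e^{-itX}(\partial_nX)e^{itX}dt.$$
This differs from $\partial_nX$ by at most $\frac12\|[X,\partial_nX]\|$. By locality,
$$\|[X,\partial_nX]\|\le2\|A\|\|\partial_nA\|\iint_{|\mathbf x-\mathbf y|\le2r}|F(\mathbf x)F(\mathbf y)|\le c\kappa\|F\|_2^2 .$$
This proves (4).

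The unitary $V$ preserves the domain of $nP$, and $0\le V^*(nP)V=nP-iV^*\partial_nV$. Replacing $F$ by $\lambda F$ yields
$$0\le3\omega(H)+\lambda\,\omega((\partial_nA)[F])+c\kappa\lambda^2\|F\|_2^2\qquad(\lambda\in\mathbb R).$$
Hence $|\omega((\partial_nA)[F])|^2\le c\kappa\,\omega(H)\|F\|_2^2$. Since $2\partial_j=\partial_{2e_0+e_j}-\partial_{2e_0-e_j}$, (5) follows by duality. ∎

**Part (a).** We may assume $A=A^*$. Since $\operatorname{Re}\hat\phi\ge1/2$ for $|p|\le1$, there is a Schwartz function $\gamma$ with $\hat\gamma\hat\phi=1$ for $|p|\le4/5$. Put $\ell=1/(5E)$. By (1),
$$P_EAP_E=P_EA(\phi_\ell)(\gamma_\ell)P_E.$$
Lemma 4 applies to $A(\phi_\ell)$ with $\kappa\le c(r+E^{-1})^sE\|A\|^2$. Apply (5) to the translates of $\omega$ and use Minkowski's inequality.

**Part (c).** Let $A$ be local with $\omega_0(A)=0$, let $\omega\in S_E$, and put $u(\mathbf x)=\omega(\beta_{\mathbf x}A)$. The distribution $\hat u$ has compact support. By (a), it agrees off the origin with a function $v$ such that $|\mathbf p|v\in L^2$. For $s\ge3$, Cauchy–Schwarz gives $v\in L^1$.

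The difference between $u$ and the inverse Fourier transform of $v$ is therefore a polynomial. It tends to zero at infinity, by (2) and the Riemann–Lebesgue lemma, so it vanishes. Thus $A\in\mathfrak A_{\rm ac}$. Such $A$ are dense in $\ker\omega_0$.

**Part (b).** Let $A_1,A_2$ be almost local with compact transfer, and put $\nu=\langle A_1\Omega,\cdot\,A_2\Omega\rangle$. These functionals have bounded energy and span a dense subspace of $B(\mathcal H)_*$. For local $A\in\ker\omega_0$,
$$u(\mathbf x):=\nu(\beta_{\mathbf x}A)=\omega_0(A_1^*[\beta_{\mathbf x}A,A_2])+\langle A_2^*A_1\Omega,U(0,\mathbf x)A\Omega\rangle .$$
The first term decays rapidly, and the second is the Fourier transform of a finite measure. So $\hat u$ is a compactly supported measure. It is absolutely continuous off the origin by (a), and has no atom at the origin by (2). Hence $\hat u\in L^1$.

It follows that $\nu-\nu(1)\omega_0$ belongs to the absolutely continuous subspace for $\beta^*$. These functionals span a dense subspace of the normal functionals vanishing on $1$.

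**Part (d).** We use the massless free field $\Phi$ in $2+1$ dimensions, in the Fock representation. Its degenerate vacuum structure was pointed out in [BW]. Let $\mathcal R(\mathcal O)$ be its local von Neumann algebras.

For $s=2$, let $\mathfrak A(\mathcal O)$ consist of the elements of $\mathcal R(\mathcal O)$ with norm-continuous orbit. For $s=1$, do the same with $\mathcal R(\mathcal O\times\mathbb R)$, retaining only translations in $x^0,x^1$. Both nets satisfy our assumptions.

Logarithmic cutoffs give real $g_k\in C_c^\infty(\mathbb R^2)$ that equal $1$ on the disc of radius $k$ and satisfy $\varepsilon_k:=\frac12\|\nabla g_k\|_2^2\to0$. Let $V_k$ be the local Weyl operator for which $V_k^*\Phi V_k-\Phi$ is the classical solution with Cauchy data $(g_k,0)$. We claim that
$$a_k(A):=\omega_0(V_k^*AV_k)\to0\qquad(A\in\mathfrak A_{\rm ac}).\tag{6}$$

It suffices to treat $A$ in the set whose closure defines $\mathfrak A_{\rm ac}$. By the closed graph theorem, the Fourier transform of $\nu(\beta_{\mathbf x}A)$ has $L^1$ norm at most $C_A\|\nu\|$ for $\nu\in\operatorname{span}S_1$.

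For $M$ a power of two, choose Rudin–Shapiro signs $r_1,\dots,r_M$, so that $\sup_t|\sum_jr_je^{ijt}|\le\sqrt{2M}$ [R]. After an overall change of sign, $J=\{j:r_j=1\}$ has at least $M/2$ elements. For $\mathbf a$ along the $x^1$-axis put
$$\Psi=\prod_{j\in J}\beta_{j\mathbf a}(V_k)\,\Omega .$$
For large $|\mathbf a|$ this coherent state has mean energy $|J|\varepsilon_k$, so $\|(1-P_1)\Psi\|^2\le M\varepsilon_k$. Consequently, after adjusting $C_A$,
$$\Big|\sum_jr_j\langle\beta_{j\mathbf a}A\rangle_\Psi\Big|\le C_A\sqrt{2M}+2M\|A\|\sqrt{M\varepsilon_k}.$$
By locality and $\omega_0(A)=0$, the left side tends to $|J|\,|a_k(A)|$ as $|\mathbf a|\to\infty$. Divide by $M$, let $k\to\infty$, and then let $M\to\infty$. This proves (6).

Now take a real $g\in C_c^\infty(\mathbb R^3)$ with integral $\pi$. Put $W=e^{i\Phi(g)}$ and $A=W(\phi)-\omega_0(W)$. For large $k$, $a_k(A)=-2\omega_0(W)\ne0$. Thus $\mathfrak A_{\rm ac}\ne\ker\omega_0$. Since $\mathrm{Sp}_{\rm sc}\beta\subset\{0\}$ by [D, Theorem 5.4], it equals $\{0\}$. ∎

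## 4. Three lemmas

From now on $s\ge3$, and $E>0$ is fixed. We use the elementary estimates
$$\begin{aligned}
\Delta_r(XY)&\le2\|X\|\Delta_r(Y)+2\|Y\|\Delta_r(X),\\
\Delta_r\big(\delta(\delta+X)^{-1}\big)&\le2\delta^{-1}\Delta_r(X)\qquad(X\ge0,\ \delta>0),\\
\Delta_{r+t}(X(g))&\le\|g\|_1\Delta_r(X)+\|X\|\textstyle\int_{|x|>t}|g|.
\end{aligned}\tag{7}$$
For the first, choose local approximants of at most twice the norm. For the second, make a self-adjoint approximant positive by adding its error, and use the resolvent identity. For the third, split the integral. In particular, these operations preserve almost locality when $g$ decreases rapidly.

Say that $X$ has *type* $(b,\ell)$ if $\|X\|\le b$ and $\Delta_r(X)\le b(\ell/r)^d$ for all $r>0$.

Let $\mathcal K$ be the cone of positive elements of $\mathfrak A$ that are $\|\cdot\|_{E,1}$-limits of finite sums $\sum B_i^*B_i$ with $B_i\in\mathcal L_0$. By (1),
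$$\|\alpha_yD-D\|_{E,1}\le\|\gamma(\cdot-y)-\gamma\|_1\|D\|_{E,1}.$$
Approximation by Riemann sums therefore shows that $D(g)\in\mathcal K$ whenever $D\in\mathcal K$ and $0\le g\in L^1(\mathbb R^d)$.

The first lemma is due to Buchholz [B1]. We include a proof because the constants matter.

**Lemma 5.** Let $B$ be almost local with transfer in $\{np\le-\mu\}$, where $n\in\overline V_+$ and $\mu>0$. Then
$$\|B^*B\|_{E,1}\le(1+|n|E/\mu)\,I(B),\qquad I(B):=\int\|[\beta_{\mathbf x}B,B^*]\|\,d\mathbf x .$$
If $B$ has type $(b,\ell)$, then $I(B)\le cb^2\ell^s$.

*Proof.* Write $B_{\mathbf x}=\beta_{\mathbf x}B$ and $Q=\int B_{\mathbf x}^*B_{\mathbf x}\,d\mathbf x$, with all integrals over a fixed ball. Let $\mathcal H_k$ be the spectral subspace $\{nP\le k\mu\}$, and let $t_k$ be the supremum of $\langle Q\rangle_\Psi$ over its unit vectors. Then $t_0=0$ and $B_{\mathbf x}\mathcal H_k\subset\mathcal H_{k-1}$. For a unit vector $\Psi\in\mathcal H_k$,
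$$\begin{aligned}
\langle Q\rangle_\Psi^2\le\|Q\Psi\|^2
&=\iint\Big(\langle B_{\mathbf y}B_{\mathbf x}\Psi,B_{\mathbf x}B_{\mathbf y}\Psi\rangle+\langle B_{\mathbf x}\Psi,[B_{\mathbf x},B_{\mathbf y}^*]B_{\mathbf y}\Psi\rangle\Big)\\
&\le(t_{k-1}+I(B))\langle Q\rangle_\Psi ,
\end{aligned}$$
by Cauchy–Schwarz. So $t_k\le kI(B)$, uniformly in the ball. Also $P_E\mathcal H\subset\mathcal H_k$ for $k\ge|n|E/\mu$. The last assertion follows from $\|[B_{\mathbf x},B^*]\|\le6\|B\|\Delta_{|\mathbf x|/2}(B)$. ∎

The second lemma is a form of the Reeh–Schlieder argument.

**Lemma 6.** The functions $h+\sum_iv^i$ are dense in $\mathcal S(\mathbb R^d)$, where $h\in C_c^\infty(\mathbb B)$, the sum is finite, and each $\widehat{v^i}\in C_c^\infty$ is supported in an open half-space $\{n_ip<0\}$ with $n_i\in\overline V_+$.

*Proof.* These half-spaces cover the complement of $\overline V_+$. A tempered distribution annihilating all the stated functions thus has Fourier support in a light cone. It is therefore the boundary value of a function holomorphic in a tube. It vanishes on $\mathbb B$, so it is zero by the edge-of-the-wedge theorem [SW, Theorem 2-17]. Apply Hahn–Banach. ∎

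The third lemma expresses that energy can be extracted from a state which differs from the vacuum throughout a large spherical shell. Fix a smooth radial $f\ge0$ on $\mathbb R^s$, with integral $1$ and support in $1\le|\mathbf x|\le2$.

**Lemma 7.** Let $\Lambda\ge3$, $K=\Lambda^3$ and $R\ge1$. Let $S=S^*\in\mathfrak A(8R)$ with $\|S\|\le2$. Let $Z=Z^*$ be almost local, of type $(b,R)$, with transfer in $\{|p|\le\Lambda/R\}$. Then
$$Z\big(S(\phi_R)[f_{KR}]-\omega_0(S)\big)Z\preceq\frac{c_1}{\Lambda}Z^2+D$$
for some $D\in\mathcal K$ with $\|D\|_{E,1}\le CR^{3d}$. Here $c_1$ depends only on $s$, and $C$ only on $s,E,\Lambda,b$.

*Proof.* Put $\mu=\Lambda/R$, $E'=E+\Lambda$ and $A=S(\phi_R)\in\mathfrak A(9R)$. The first derivatives of $A$ have norm at most $c/R$, so Lemma 4 applies with $\kappa\le cR^{s-1}$.

*Step 1: comparison with a distant shell.* For $L<L'$, let $F$ be the smooth radial vector field with $\operatorname{div}F=f_L-f_{L'}$. It is supported in $L\le|\mathbf x|\le2L'$, and $|F|\le c|\mathbf x|^{1-s}$. Since $s\ge3$, we have $\|F\|_2^2\le cL^{2-s}$, uniformly in $L'$. Put $F^n=\pm\frac12F_j$ for $n=2e_0\pm e_j$. Integration by parts gives
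$$A[f_L]-A[f_{L'}]=-\sum_{n\in\mathcal N}(\partial_nA)[F^n].\tag{8}$$
Using (5) and (2) and letting $L'\to\infty$, we find, for every $L>0$,
$$|\omega(A[f_L])-\omega_0(S)|^2\le cE'R^{s-1}L^{2-s}\qquad(\omega\in S_{E'}).\tag{9}$$
Now fix $L=KR$ and $L'=KE'R^2$. At radius $L'$, the right side of (9) is at most $c\Lambda^{-2}$.

Choose a real Schwartz function $w_1$ with $\int w_1^2=1$ and $\operatorname{supp}\hat w_1\subset\{|p|\le1\}$. Put $w(x)=\mu^{d/2}w_1(\mu x)$. Then
$$\|A[f_L](w^2)-A[f_L]\|\le c/(R\mu)=c/\Lambda.$$
So, for $\Xi\in P_{E'}\mathcal H$,
$$\langle A[f_L]-\omega_0(S)\rangle_\Xi\le\frac c\Lambda\|\Xi\|^2-\sum_n\big\langle(\partial_nA)[F^n](w^2)\big\rangle_\Xi.\tag{10}$$

*Step 2: extraction of energy.* Fix $n$, and put $\lambda=\Lambda^2/R$ and $V=e^{i\lambda A[F^n]}$. Since $\lambda^2R^{s-1}L^{2-s}\le\mu$, (4) gives
$$-\lambda(\partial_nA)[F^n]\le iV^*\partial_nV+c\mu.\tag{11}$$
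Let $V_q=\int e^{-iqx}w(x)\alpha_xV\,dx$. Its transfer lies in $\{|p-q|\le\mu\}$. Apply Plancherel's theorem to $x\mapsto w(x)\alpha_x(V)\Xi$, using $\int w\,\partial_nw=0$:
$$\int\|V_q\Xi\|^2\frac{dq}{(2\pi)^d}=\|\Xi\|^2,\qquad
\big\langle(iV^*\partial_nV)(w^2)\big\rangle_\Xi=-\int(nq)\|V_q\Xi\|^2\frac{dq}{(2\pi)^d}.$$

Suppose that $nq\le0$ and $V_q\Xi\ne0$. Then there are $p,p'\in\overline V_+$ with $p^0\le E'$ and $|p'-p-q|\le\mu$. Hence $|p'|/2\le np'\le3E'+2\mu$, which gives $|q|\le13E'$. Put
$$\Gamma_n=\{q:\ nq\le-5\mu,\ |q|\le13E'\}.$$
Split the last integral at $nq=-5\mu$. Since $\mu/\lambda=1/\Lambda$ and $1/\lambda\le R$, (11) yields
$$-\big\langle(\partial_nA)[F^n](w^2)\big\rangle_\Xi\le\frac c\Lambda\|\Xi\|^2+CR\int_{\Gamma_n}\|V_q\Xi\|^2dq.$$
Insert this into (10), and take $\Xi=Z\Psi$ with $\Psi\in P_E\mathcal H$. We obtain the asserted inequality with
$$D=CR\sum_n\int_{\Gamma_n}|B_{n,q}|^2dq,\qquad B_{n,q}=V_qZ .$$

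*Step 3: the bound on $D$.* The operator $B_{n,q}$ is almost local. For $q\in\Gamma_n$, its transfer lies in $\{|p-q|\le2\mu\}\subset\{np\le-\mu\}$, so it belongs to $\mathcal L_0$. We have $V\in\mathfrak A(2L'+9R)$ and $\|w\|_1\le cR^{d/2}$. By (7), $B_{n,q}$ has type $(CR^{d/2},CR^2)$, uniformly in $q$. Lemma 5 gives
$$\|D\|_{E,1}\le CR\cdot R\cdot R^d\cdot R^{2s}=CR^{3d}.$$
Finally, $I(B_{n,q}-B_{n,q'})\to0$ as $q'\to q$, by dominated convergence. By Lemma 5 and Cauchy–Schwarz, $q\mapsto|B_{n,q}|^2$ is $\|\cdot\|_{E,1}$-continuous on $\Gamma_n$. So $D\in\mathcal K$. ∎

## 5. Proof of Theorem 2

We bound a detector of size $R$ by an element of $\mathcal K$ plus small multiples of other detectors. A supremum over all sizes then absorbs the errors.

For an integer $N\ge d$ put
$$\tau_R(X)=\sup_{r\ge R}(r/R)^N\Delta_r(X).$$
Let $\mathcal C(R)$ be the set of almost local $W$ with $0\le W\le1$, $W\Omega=0$ and $\tau_R(W)\le1$. The definition and (7) give
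$$\tau_{kR}(X)\le k^{-N}\tau_R(X)\ \ (k\ge1),\qquad\tau_{R+t}(X(g))\le\|g\|_1\tau_R(X)\ \ (\operatorname{supp}g\subset\{|x|\le t\}).\tag{12}$$
For almost local $X$ they also give
$$X\Omega=0,\quad\|X\|\le b,\quad\tau_R(X)\le b\quad\Longrightarrow\quad|X|^2\in4b^2\,\mathcal C(R).\tag{13}$$
These rules have no constants that grow with $N$. This lets us choose $N$ last.

**Proposition 8.** For each $\theta>0$ there are $N$ and $C$ such that, for all $R\ge1$ and $W\in\mathcal C(R)$,
$$W(\phi_R)\preceq W(\psi)+\sum_ja_jW_j+D.\tag{14}$$
Here the sum is countable, and

* $\psi\ge0$ and $\int\psi\le\theta$;
* $W_j\in\mathcal C(k_jR)$, $k_j\ge2$, $a_j\ge0$, and $\sum_ja_jk_j^{4d}\le\theta$;
* $D\in\mathcal K$ and $\|D\|_{E,1}\le CR^{3d}$.

*Proof.* Choose parameters in the following order. None depends on $R$ or $W$.

1. Choose $\eta\in(0,1)$ with $8^{4d}\eta\le\theta/4$.
2. Choose a real Schwartz function $\chi$, with $\hat\chi$ compactly supported, such that $\zeta=\|\phi-\chi\|_1$ satisfies $29\zeta^2/\eta\le\theta$.
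3. Choose $\Lambda\ge\max(3,8c_1)$ with $\operatorname{supp}\hat\chi\subset\{|p|\le\Lambda\}$, and put $K=\Lambda^3$.
4. Put $G(x)=\int\phi(x-(0,\mathbf y))f_K(\mathbf y)\,d\mathbf y$. By Lemma 6, write $G=h+v+e$, with $v=\sum_iv^i$, so that
$$116\,\eta^{-1}\|e\|_1\int|e(x)|(9+|x|)^{4d}dx\le\theta/4.$$
5. Choose $\delta\in(0,1)$ with $116\,\eta^{-1}9^{4d}c_0\delta\|h\|_1^2\le\theta/4$.
6. Choose $N\ge d$ so large that $\epsilon=2^{1-N}/\delta$ satisfies
$$\epsilon\le\eta/32,\qquad16\epsilon^2\le c_0\delta,\qquad116\,\eta^{-1}(12\epsilon)^2(3K)^{4d}\le\theta/4.$$

Define the positive contractions
$$Y=W(\phi_R),\qquad\Pi=\delta\big(\delta+W(\phi_{3R})\big)^{-1},\qquad J=(1-\Pi)(G_R).$$
They satisfy $Y\Omega=J\Omega=0$ and $\Pi\Omega=\Omega$. By (7) and (12),
$$\tau_{8R}(Y)\le\epsilon,\qquad\tau_{8R}(\Pi)\le\epsilon,\qquad\tau_{3KR}(J)\le\epsilon.$$
For $x\in R\mathbb B$, (3) gives $\alpha_{-x}(Y)^2\le\alpha_{-x}(Y)\le c_0W(\phi_{3R})$. Hence
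$$\|Y\alpha_x(\Pi)\|^2\le c_0\|\Pi W(\phi_{3R})\Pi\|\le c_0\delta\qquad(x\in R\mathbb B).\tag{15}$$
We use Lemma 6 to carry this approximate orthogonality to larger translations, in the spirit of Borchers' theorem on orthogonal projections [Bo]. Since $\int G=1$,
$$Y=Y\Pi(h_R)+Y\Pi(v_R)+Y\Pi(e_R)+[Y,J]+JY.\tag{16}$$

*The term $JY$.* Choose $S=S^*\in\mathfrak A(8R)$ with $\|S-(1-\Pi)\|\le2\epsilon$. Then $\|S\|\le2$ and $|\omega_0(S)|\le2\epsilon$, so
$$J^2\le J\le S(\phi_R)[f_{KR}]-\omega_0(S)+\tfrac18.$$
The operator $Z=W(\chi_R)$ satisfies the hypotheses of Lemma 7, with $b$ depending only on $\chi$. Thus $ZJ^2Z\preceq\frac14Z^2+D_1$, where $D_1\in\mathcal K$ and $\|D_1\|_{E,1}\le CR^{3d}$. For $\Psi\in P_E\mathcal H$ it follows that
$$\|JY\Psi\|\le\tfrac12\|Y\Psi\|+\tfrac32\|(Y-Z)\Psi\|+\langle D_1\rangle_\Psi^{1/2}.$$
Apply (16) to $\Psi$, absorb $\frac12\|Y\Psi\|$, and use Cauchy–Schwarz:
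$$Y^2\preceq29\Big(|Y-Z|^2+|Y\Pi(e_R)|^2+|Y\Pi(h_R)|^2+|[Y,J]|^2+|\Pi(v_R)|^2+D_1\Big).\tag{17}$$
Also, by functional calculus,
$$Y\le\eta^{-1}Y^2+\eta\,Y(Y+\eta)^{-1}.\tag{18}$$

It remains to identify the terms obtained by substituting (17) into (18).

(i) By (7), $Y(Y+\eta)^{-1}\in\mathcal C(8R)$.

(ii) Operator Cauchy–Schwarz and $W^2\le W$ give $|Y-Z|^2\le\zeta\,W(|\phi-\chi|_R)$. This supplies $W(\psi)$, with $\int\psi=29\zeta^2/\eta\le\theta$.

(iii) For $j\ge0$, let $e^j$ be the restriction of $e$ to $j\le|x|<j+1$, and put $X_j=Y\Pi(e^j_R)$. Then $X_j\Omega=0$, $\|X_j\|\le\|e^j\|_1$, and $\tau_{(9+j)R}(X_j)\le4\epsilon\|e^j\|_1$. Omitting zero terms, Cauchy–Schwarz and (13) give
$$|Y\Pi(e_R)|^2\le\|e\|_1\sum_j\frac{|X_j|^2}{\|e^j\|_1}=\sum_j4\|e\|_1\|e^j\|_1W_j',\qquad W_j'\in\mathcal C((9+j)R).$$

(iv) The operator $Y\Pi(h_R)$ annihilates $\Omega$. Its norm is at most $\|h\|_1\sqrt{c_0\delta}$ by (15), and $\tau_{9R}(Y\Pi(h_R))\le4\epsilon\|h\|_1$. So
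$$|Y\Pi(h_R)|^2\in4c_0\delta\|h\|_1^2\,\mathcal C(9R).$$

(v) The operator $J$ is within $2\epsilon$ of $S(\phi_R)[f_{KR}]$, which commutes with $\mathfrak A(8R)$ because $K>17$. Hence $\|[Y,J]\|\le12\epsilon$. Also $\tau_{3KR}([Y,J])\le8\epsilon$ and $[Y,J]\Omega=0$. So
$$|[Y,J]|^2\in4(12\epsilon)^2\,\mathcal C(3KR).$$

(vi) Each $\Pi(v^i_R)$ belongs to $\mathcal L_0$ and has type $(C,8R)$. Its transfer lies in $\{n_ip\le-\mu_i/R\}$ for a fixed $\mu_i>0$. By Cauchy–Schwarz and Lemma 5, $|\Pi(v_R)|^2\le D_2$, where $D_2\in\mathcal K$ and $\|D_2\|_{E,1}\le CR^d$.

By the choice of parameters, each of (i), (iii), (iv) and (v) contributes at most $\theta/4$ to $\sum a_jk_j^{4d}$. Take $D=29\eta^{-1}(D_1+D_2)$. ∎

Fix $\theta=\frac12(c_0+c_0^2)^{-1}$ and the corresponding $N$. For positive $X$ with $\|X\|_{E,1}<\infty$, define
$$\rho_0(X)=\inf_{D\in\mathcal K}\ \sup_{\omega\in S_E}\Big(\int\omega\big(\beta_{\mathbf x}(X-D)\big)\,d\mathbf x\Big)_+ .$$

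**Proposition 9.** There is $C$ such that $\|W\|_{E,1}\le CR^{4d}$ and $\rho_0(W)=0$ for all $R\ge2$ and $W\in\mathcal C(R)$.

*Proof.* For $X\ge0$ and $L>0$ put
$$\rho_L(X)=\sup_{\omega\in S_E}\int_{|\mathbf x|\le L}\omega(\beta_{\mathbf x}X)\,d\mathbf x.$$
Each of $\rho=\rho_L$ and $\rho=\rho_0$ is positively homogeneous, subadditive, monotone under $\preceq$, and bounded by $\|\cdot\|_{E,1}$. Each also satisfies $\rho(X(g))\le\|g\|_1\rho(X)$ for $g\ge0$. This last property follows from the translation invariance of $S_E$ and the stability of $\mathcal K$ under positive smearing. Put
$$M(\rho)=\sup_{R\ge1}\ \sup_{W\in\mathcal C(R)}R^{-3d}\rho(W(\phi_R)).$$

Smear (14) with $\phi_R$ and use (3). With $Y=W(\phi_R)$, this gives
$$Y\le c_0Y(\phi_R)\preceq c_0Y(\psi)+c_0^2\sum_ja_jk_j^d\,W_j(\phi_{k_jR})+c_0D(\phi_R).\tag{19}$$

We have $M(\rho_L)\le cL^s<\infty$. Applying $\rho_L$ to (19) gives
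$$M(\rho_L)\le(c_0+c_0^2)\theta M(\rho_L)+c_0C=\tfrac12M(\rho_L)+c_0C.$$
So $M(\rho_L)\le2c_0C$ for every $L$. Letting $L\to\infty$, we get $\|W(\phi_R)\|_{E,1}\le2c_0CR^{3d}$.

In particular, $M(\rho_0)<\infty$, and the series in (19) converges in $\|\cdot\|_{E,1}$. We may therefore apply $\rho_0$ to (19). It vanishes on $\mathcal K$, so $M(\rho_0)\le\frac12M(\rho_0)$. Thus $M(\rho_0)=0$.

To remove the smearing, take a real $\gamma$ as in (1), and put $\gamma^\sharp(x)=\sup_{|y|\le1}|\gamma(x+y)|$. This function is integrable. By (3), for $R\ge2$,
$$\gamma\le\gamma^\sharp*\phi\le c_0R^d\,\gamma^\sharp*\phi_R.$$
Hence $W\preceq c_0R^d\,W(\phi_R)(\gamma^\sharp)$, and both claims follow. ∎

**Corollary 10.** Let $N'=\max(N,16d)$ and $R\ge2$. Let $X=X^*$ be almost local, with $X\Omega=0$, $\|X\|\le1$, and $\Delta_r(X)\le(R/r)^{N'}$ for $r\ge R$. Then $\rho_0(|X|)=0$ and
$$\|\min(|X|,\delta)\|_{E,1}\le CR^{4d}\delta^{1/2}\qquad(0<\delta\le1),$$
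where $C$ depends only on $s$ and $E$.

*Proof.* Put $\delta_k=2^{-k}\delta$ and $W_k=X^2(X^2+\delta_k^2)^{-1}$. Functional calculus gives
$$\min(|X|,\delta)\le5\sum_{k\ge0}\delta_kW_k.$$
By (7), $W_k\in\mathcal C(R_k)$ with $R_k=R(8\delta_k^{-2})^{1/N'}$. Moreover, $\delta_kR_k^{4d}\le2R^{4d}\delta_k^{1/2}$. Apply Proposition 9 and sum. Taking $\delta=1$ gives the claim about $\rho_0$. ∎

**Proof of Theorem 2.** Suppose $X\Omega=X^*\Omega=0$. By taking real and imaginary parts and rescaling, we may assume that $X$ satisfies the hypotheses of Corollary 10 for some $R$. Since $|\omega(\beta_{\mathbf x}X)|\le\omega(\beta_{\mathbf x}|X|)$, the corollary gives $\|X\|_{E,1}<\infty$. The stated inequality follows from $\rho_0(|X|)=0$ and the definition of $\mathcal K$.

Conversely, suppose $\|X\|_{E,1}<\infty$, and put $\xi=P_EX\Omega$. By polarization,
$$\Big\|\int g(\mathbf x)U(0,\mathbf x)\xi\,d\mathbf x\Big\|\le C\|g\|_\infty\qquad(g\in C_c(\mathbb R^s)).$$
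Apply this to a sum of $k$ disjointly supported translates of $g$ with signs, and average the square over all signs. The result is
$$k\,\Big\|\int g(\mathbf x)U(0,\mathbf x)\xi\,d\mathbf x\Big\|^2\le C^2\|g\|_\infty^2.$$
As $k$ and $g$ are arbitrary, $\xi=0$. Since this holds for all $E$, and also for $X^*$, we get $X\Omega=X^*\Omega=0$. ∎

## 6. Proof of Theorem 3

**Part (a).** Assume $L^{(1)}$. By Theorem 2, $\hat g(H)A\Omega=A(g)\Omega=0$ for all local $A\in\ker\omega_0$ and all admissible $g$. These vectors $A\Omega$ are dense in $\Omega^\perp$, so $H\ge\mu$ there.

Conversely, assume a mass gap $m$, and fix any $\mu\in(0,m)$. It suffices to treat integer $l$ and self-adjoint $A\in\mathfrak A(r)\cap\ker\omega_0$ with $\|\Theta^lA\Theta^l\|\le1$. The constants below are independent of $A$, and in particular of $\|A\|$.

Choose a real even $h\in C_c^\infty(-1,1)$ with $\hat h>0$ on $[-m,m]$. Choose a real even Schwartz function $g_0$ with $\operatorname{supp}\hat g_0\subset(-m,m)$ and $\hat g_0\hat h=1$ on $[-\mu,\mu]$. Put $S=A(h)\in\mathfrak A(r+1)$. For admissible $g$ we have $A(g)=S(g_0)(g)$. It therefore suffices to prove
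$$\|S(g_0)\|_{E,1}\le C.\tag{20}$$

From $[H,A(h)]=iA(h')$ we obtain, on smooth vectors for $H$,
$$\Theta^{-k}S=\sum_{a=0}^{k+l}\binom{k+l}{a}i^a\,\big(\Theta^lA(h^{(a)})\Theta^l\big)\,\Theta^{-(k+2l-a)} .$$
Thus $\|\Theta^{-k}S\Psi\|\le C_k\|\Theta^{-k-2l}\Psi\|$ for each integer $k\ge0$. Iterating gives
$$\|S^8P_{E+m}\|\le C.\tag{21}$$

Take a continuous partition of unity $(\chi_j)_{j\ge0}$ on $\mathbb R$, with $\chi_0$ supported in $|t|\le2$ and $\chi_j$ supported in $2^{j-1}\le|t|\le2^{j+1}$ for $j\ge1$. Define
$$S_j=S\chi_j(S)\in\mathfrak A(r+1),\qquad X_j=\frac{(S_j-\omega_0(S_j))(g_0)}{2^{j+2}\|g_0\|_1}.$$
Then $X_j=X_j^*$ and $\|X_j\|\le1$. The mass gap gives $X_j\Omega=0$. Since $g_0$ decreases rapidly, all the $X_j$ satisfy the hypotheses of Corollary 10 with one radius $R$, depending only on $r$ and $g_0$.

By (21), $\|S_jP_{E+m}\|\le C2^{-7j}$, and hence $\|X_jP_{E+m}\|\le C2^{-7j}$. Since $X_j$ maps $P_E\mathcal H$ into $P_{E+m}\mathcal H$,
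$$X_j^4\preceq C2^{-14j}X_j^2\le C2^{-14j}|X_j|.$$
Now use $|t|\le\min(|t|,\delta)+\delta^{-3}t^4$ with $\delta=2^{-4j}$. Corollary 10 gives
$$\|X_j\|_{E,1}\le C\big(2^{-2j}+2^{12j}2^{-14j}\big)\le C2^{-2j}.$$
Since $\omega_0(S)=0$, we have $S(g_0)=\|g_0\|_1\sum_j2^{j+2}X_j$, a finite sum. This proves (20).

**Part (b).** Take a real $g$ as in Condition T, with $\operatorname{supp}\hat g\subset(-m/2,m/2)$. Part (a), applied to $A_j-A_k$, and Fatou's lemma give
$$\|T(g)-A_k(g)\|_{E,1}\le C\|\Theta^l(T-A_k)\Theta^l\|.$$
Fix $k$ so that this is at most $m/4$. The operator $X=\operatorname{Re}A_k(g)$ is self-adjoint and almost local, and it annihilates $\Omega$ because of the gap.

Apply Theorem 2 to $X$ with $\varepsilon=m/4$. Together with Condition T, this yields finitely many $B_i\in\mathcal L_0$ such that
$$\omega(H)\le\frac m2+\sum_i\sigma_\omega^{(0)}(B_i^*B_i)\qquad(\omega\in S_E).$$
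For a unit vector $\Psi\in P_E\mathcal H$ orthogonal to $\Omega$, we have $m/2\le\frac12\langle H\rangle_\Psi$. Hence
$$\langle H\rangle_\Psi\le2\sum_i\int\|\beta_{\mathbf x}(B_i)\Psi\|^2d\mathbf x.$$
Both sides are homogeneous in $\Psi$, and neither changes when a multiple of $\Omega$ is added. So the inequality holds on all of $P_E\mathcal H$, and therefore for every $\omega\in S_E$. Apply it to $\omega\circ\alpha_{(t,0)}$, which has the same mean energy, and replace $B_i$ by $\sqrt2B_i$. ∎
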